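\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\hue}{hue}
\DeclareMathOperator{\last}{last}
\newcommand{\Ceers}{\mathbf{Ceers}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rel}[1]{\mathrel{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\blank}{{\circ}}
\newcommand{\concat}{{}^\frown}

\title{Intervals and initial segments of the degrees of ceers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Computably enumerable equivalence relation; computable reducibility; initial segment; self-full equivalence relation}
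\subjclass[2020]{03D30, 03D45}

\begin{document}

\begin{abstract}
We determine which partial orders occur as intervals in the degrees of
computably enumerable equivalence relations (ceers) under computable
reducibility. They are exactly the partial orders with a least and a greatest
element which have a $\Sigma^0_3$ presentation, and all of them occur above
every non-universal degree. Thus, in contrast with the c.e.\ many-one degrees,
the intervals obey no algebraic restriction at all. We then show that every
computable partial order with a least element, and in particular every finite
one, is isomorphic to an initial segment of the degrees of non-computable
ceers. The same holds for $\Sigma^0_3$ partial orderings of $\omega$ and for
$\Sigma^0_3$ lower semilattices. Both theorems come from one construction, in
which a ceer is built together with essentially all the reductions between its
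restrictions.
\end{abstract}

\maketitle

\section{Introduction}\label{sct:introduction}

This paper is about the local structure of the degrees of computably enumerable
equivalence relations, or \emph{ceers}. For equivalence relations $R,S$ on
$\omega$ one writes $R\leq S$, and calls $R$ \emph{computably reducible} to
$S$, when some computable function $f$ satisfies
\[
x \rel{R} y \iff f(x)\rel{S} f(y) \qquad\text{for all } x,y.
\]
The notion goes back to Ershov~\cite{Ershov}. The degrees of ceers form a
poset $\Ceers$, first studied systematically by Gao and Gerdes~\cite{GG}. Its
greatest element consists of the \emph{universal} ceers. At the bottom are the
computable ceers, whose degrees form a chain $\Id_1<\Id_2<\dots<\Id$ of type
$\omega+1$. Here $\Id_k$ is congruence modulo $k$ and $\Id$ is equality.

A ceer is \emph{finite} or \emph{infinite} according to its number of classes,
and an infinite ceer which is not above $\Id$ is \emph{dark}. The
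\emph{uniform join} $R\oplus S$ places $R$ on the even numbers and $S$ on the
odd numbers. A ceer $R$ is \emph{self-full} if $R\oplus\Id_1\nleq R$. Writing
$R\leq_{\I}S$ when $R\leq S\oplus\Id_k$ for some $k$, one obtains the quotient
structure $\Ceers_{/\I}$. These notions are studied in detail by Andrews and
Sorbi~\cite{joinmeet}.

Much of what is known about $\Ceers$ rests on building small intervals. Every
non-universal degree of $\Ceers_{/\I}$ has infinitely many self-full strong
minimal covers \cite{joinmeet}, and Andrews, Schweber and
Sorbi~\cite{selffull} showed that the covers can be taken hereditarily
self-full. Such covers are the material from which arithmetic is interpreted
in \cite{theory}. Self-full ceers are of limited use for building larger
intervals in $\Ceers$, because $R\oplus\Id_1$ is the least degree strictly
above a self-full $R$ \cite[Lemma~4.5]{joinmeet}. Working with non-self-full
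ceers instead, Andrews and Sorbi~\cite{initial} realized the tree
$\omega^{<\omega}$, and the free distributive lattice that it generates, as
initial segments of the degrees of infinite ceers.

This leaves the general problem of which partial orders occur. For the c.e.\
many-one degrees the answer is classical. By work of Lachlan~\cite{Lachlan} and
Podzorov~\cite{Podzorov}, their principal ideals are the distributive upper
semilattices with least and greatest elements that have a $\Sigma^0_3$
presentation. For ceers there is an evident bound on complexity, since $\leq$
is a $\Sigma^0_3$ relation on indices.

We show that for intervals this bound is the only restriction
(Theorem~\ref{thm:intervals}): \emph{a partial order with a least and a
greatest element is isomorphic to an interval of $\Ceers$ if and only if it has
a $\Sigma^0_3$ presentation.} The same holds for $\Ceers_{/\I}$. Above any
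non-universal degree there is even a single degree which is the lower endpoint
of intervals of all these types (Corollary~\ref{cor:base}).

In the last section we turn to initial segments. Let $P$ be a partial order
with a least and a greatest element which is finite, or is a $\Sigma^0_3$
partial ordering of $\omega$, or is a $\Sigma^0_3$ lower semilattice.
Theorem~\ref{thm:segments} says that \emph{there is a ceer $X$ such that the
degrees below $X$ consist of the computable degrees followed by a copy of $P$.}
So every finite partial order with a least element, whether or not it is a
lattice, is an initial segment of the non-computable degrees. The same
configurations occur immediately above $B\oplus\Id$ for every non-universal $B$
(Corollary~\ref{cor:cones}). They can also be combined into products
(Corollary~\ref{cor:products}), which include the initial segments of
\cite{initial} as special cases. We do not obtain a full characterization of
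the initial segments, and we say at the end what is left open.

Several ingredients of the proof come from earlier work. Building a reduction
together with the ceer, and closing every collapse under it, is the method of
\cite[Theorem~2.1]{selffull}. Exploiting a c.e.\ set that keeps meeting fresh
classes, and avoiding a lower cone by threatening to code a universal ceer, are
strategies from \cite{joinmeet,selffull}. Here we build infinitely many
reductions at once and record their compositions in a free group, so that a
collapse becomes a folding of trees in the sense of Stallings~\cite{Stallings}.
A simple diagonalization then forces \emph{every} reduction between
restrictions of the ceer to agree almost everywhere with a single word in the
reductions that we built. This turns both problems into combinatorial ones.

Throughout, a poset is \emph{bounded} if it has a least and a greatest element.
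A \emph{$\Sigma^0_3$ presentation} of a poset is a $\Sigma^0_3$ preorder on
$\omega$ whose quotient is isomorphic to it. We often identify a ceer with its
degree. For a nonempty c.e.\ set $W$, the \emph{restriction} $X\res W$ is the
pullback of $X$ along a computable surjection from $\omega$ onto $W$. A
\emph{partial reduction} from $X$ to $Y$ is a partial computable $\phi$ such
that $a\rel{X}b\iff\phi(a)\rel{Y}\phi(b)$ for all $a,b$ in its domain. Two
ceers are \emph{orthogonal} if all their common lower bounds are computable. We
use the following facts. The first is immediate, the second is
\cite[Fact~2.3]{theory}, and the third is \cite[Proposition~2.6]{universal}.

\begin{fact}\label{fact:basic}\leavevmode
\begin{enumerate}
\item Every $Y\leq X$ is equivalent to some $X\res W$. We have $X\res W\leq
Y\res W'$ if and only if there is a partial reduction from $X$ to $Y$ with
domain $W$ and values in $W'$.
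\item If $Y\leq R\oplus S$ then $Y\equiv Y_1\oplus Y_2$ with $Y_1\leq R$ and
$Y_2\leq S$, where one summand may be missing. In particular, if $Y$ is also
orthogonal to $R$, then $Y\leq\Id\oplus S$.
\item If $R\oplus S$ is universal then $R$ or $S$ is universal.
\end{enumerate}
\end{fact}

\section{Prescribing the reductions between restrictions of a ceer}
\label{sct:construction}

In this section we carry out the only priority construction of the paper. Its
input is the following combinatorial object.

\begin{definition}\label{def:palette}
Let $Q$ be a poset with least element $\bot$. A \emph{palette} over $Q$
consists of:
\begin{itemize}
\item an infinite computable set $V$ of \emph{colours}, and one further colour
$\blank\notin V$, called \emph{blank};
\item an order-preserving map $t$ from the power set of $V$ to $Q$, with
$t(\emptyset)=\bot$;
\item a computable sequence of \emph{moves} $(F_i,\theta_i)$, where
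$F_i\subseteq V$ is a canonically given finite set and $\theta_i\colon
V\smallsetminus F_i\to V\cup\{\blank\}$ is computable uniformly in $i$;
\item a $\Sigma^0_3$ set of indices $i$, whose moves are called \emph{sound}.
\end{itemize}
Every sound move $(F,\theta)$ must be of one of two kinds:
\begin{itemize}
\item \emph{exact}: $\theta$ is finite-to-one and $t(\theta[S]\cap V)=t(S)$ for
all $S\subseteq V\smallsetminus F$;
\item \emph{erasing}: $\theta$ has the constant value $\blank$, and
$t(V\smallsetminus F)=\bot$.
\end{itemize}
We extend every move by $\theta(\blank)=\blank$. For $S,S'\subseteq V$ we write
$S\rightsquigarrow S'$ if some sound move $(F,\theta)$ satisfies $S\cap
F=\emptyset$ and $\theta[V\smallsetminus F]\subseteq S'\cup\{\blank\}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let a palette and a non-universal ceer $B$ be given. There are a ceer $X$
orthogonal to $B$, and an assignment of a $\Pi^0_2$ set $\hue(W)\subseteq V$ to
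each nonempty c.e.\ set $W$, with the following properties.
\begin{enumerate}
\item $\hue(\omega)=V$, and every cofinite subset of $V$ has the form
$\hue(W)$. If $\hue(W)\neq\emptyset$ then $X\res W$ is non-computable.
\item If $X\res W'$ is non-computable and $\hue(W)\rightsquigarrow\hue(W')$,
then $X\res W\leq X\res W'$.
\item If $X\res W\leq X\res W'$ then $t(\hue(W))\leq t(\hue(W'))$.
\item For every $W$ there is $W^+$ with $\hue(W^+)=\hue(W)$ and $X\res
W^+\equiv(X\res W)\oplus\Id$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Fact~\ref{fact:basic}(3) we may replace $B$ by $B\oplus\Id$, and so assume
that $\Id\leq B$. Fix a universal ceer $T$, and computable approximations
$B_s,T_s$ by increasing sequences of equivalence relations. Fix a computable
function $\ell(i,m,s)$, nondecreasing in $s$, such that the $i$th move is sound
if and only if $\lim_s\ell(i,m,s)=\infty$ for some $m$.

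A \emph{symbol} is a tuple $f=(e,e',i,m,Z)$, where $Z\subseteq\omega$ is
finite. It names an attempt to reduce $X\res W_e$ to $X\res W_{e'}$. Let
$\mathbb{F}$ be the free group generated by the symbols and one more letter
$c$. Its Cayley graph is a tree, with an edge labelled $f$ from $g$ to $gf$ for
each $g\in\mathbb{F}$ and each generator $f$.

At each stage every number $x$ has a colour $\col(x)\in V\cup\{\blank\}$, and
$\omega$ is partitioned into \emph{components}. For $x,y$ in the same component
we have an element $d(x,y)\in\mathbb{F}$, and $d(x,y)d(y,z)=d(x,z)$. Two
numbers are \emph{equivalent} if they are in the same component and $d(x,y)=1$.
There is an \emph{$f$-edge} from $x$ to $y$ if they are in the same component
and $d(x,y)=f$. We use only two operations.
\begin{itemize}
\item To \emph{blank} a component is to give all its members the colour
$\blank$.
\item If $x$ and $y$ are in different components, to \emph{link $x$ to $y$ by
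$g$} is to merge these components, putting $d(x',y')=d(x',x)\,g\,d(y,y')$ for
$x'$ in the first and $y'$ in the second.
\end{itemize}
Values of $d$ never change. So equivalent numbers remain equivalent, and
inequivalent numbers \emph{in the same component} remain inequivalent. The ceer
$X$ consists of the pairs which are equivalent at some stage.

\subsubsection*{Informal description}
Each component is laid out on a subtree of the Cayley graph, with one
equivalence class at each vertex. There are four kinds of requirements.

The requirement $M_{f,x}$ defines the reduction named by $f$ on the input $x$.
It does so by attaching some other component to that of $x$ along an $f$-edge.
Across this edge the colour changes as $\theta_i$ prescribes, except in the
finitely many components that meet $Z$.

The requirement $D_e$ tries to prevent $\phi_e$ from being a partial reduction
from $X$ to $X$, by identifying two numbers $a,b$ from different components.
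This can fail only if $\phi_e(a)$ and $\phi_e(b)$ are reached from $a$ and $b$
by the same word. So any reduction which survives is given almost everywhere by
one word, and following the colours along that word will give (3).

The requirements $H_{e,v,k}$, for $k\in\omega$, try to keep the colour $v$
alive on $W_e$ in infinitely many components. Finally, $N_e$ prevents $\phi_e$
from reducing a substantial part of $X$ to $B$.

\subsection*{Construction:}
List all the requirements effectively as $R_0,R_1,\dots$. A requirement may
\emph{protect} finitely many numbers. A component is \emph{$n$-free} if it
contains no number $\leq n$ and no number protected by any $R_{n'}$ with
$n'<n$. To \emph{initialize} a requirement is to cancel its protection and its
witnesses.

We assume that $W_{0,s}=\omega$ for all $s$. This does no harm to
effectiveness, because at any stage only finitely many numbers have been acted
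upon.

\subsubsection*{Stage $0$}
The even numbers are blank and form one component, with
$d(2k,2l)=c^{l-k}$. Each odd number is a component by itself. Colour the odd
numbers computably, giving each $v\in V$ to infinitely many of them.

\subsubsection*{Stage $s+1$}
Let $n\leq s$ be least such that $R_n$ requires attention, as defined below. If
there is such an $n$, then $R_n$ acts, using the least available choices, and
all requirements of lower priority are initialized.

\subsubsection*{$R_n=H_{e,v,k}$}
It requires attention if it protects nothing, and some $x\in W_{e,s}$ of colour
$v$ lies in an $n$-free component. It acts by protecting $x$.

\subsubsection*{$R_n=M_{f,x}$, where $f=(e,e',i,m,Z)$}
If the component of $x$ meets $Z$, the \emph{request} of $x$ is $\blank$. If
not, the request is $\theta_i(\col(x))$ when $\col(x)\notin F_i$, and otherwise
there is no request. Given a request $u$, a number $y$ is \emph{suitable} if
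\begin{itemize}
\item $y\in W_{e',s}$, and no $f$-edge enters $y$;
\item the component of $y$ is $n$-free and does not contain $x$;
\item $u=\blank$ or $\col(y)=u$.
\end{itemize}
The requirement requires attention if $x\in W_{e,s}$, $\ell(i,m,s)>x$, no
$f$-edge leaves $x$, and $x$ has a request $u$ for which there is a suitable
$y$. It acts by blanking the component of $y$ if $u=\blank$, and then, whatever
$u$ is, linking $x$ to $y$ by $f$.

\subsubsection*{$R_n=D_e$}
It requires attention if it protects nothing, and there are $a,b$ in the domain
of $\phi_{e,s}$, lying in different $n$-free components, for which one of the
following holds.
\begin{enumerate}[(i)]
\item $\phi_e(a)$ and $\phi_e(b)$ are equivalent. It then protects $a$ and $b$.
\item $\phi_e(a)$ and $\phi_e(b)$ would be inequivalent after linking $a$ to
$b$ by $1$. It then blanks the components of $a$ and $b$, links $a$ to $b$ by
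$1$, and protects $\phi_e(a)$ and $\phi_e(b)$.
\end{enumerate}

\subsubsection*{$R_n=N_e$}
It has a possibly empty list of protected \emph{witnesses}
$a_0,\dots,a_{p-1}$ in the domain of $\phi_e$. It requires attention in two
cases, of which the first takes precedence.
\begin{enumerate}[(i)]
\item There are $j,k<p$ with $j\rel{T_s}k$ such that $a_j$ and $a_k$ are in
different components. It then blanks these components and links $a_j$ to $a_k$
by $1$.
\item We have $\phi_e(a_j)\rel{B_s}\phi_e(a_k)\iff j\rel{T_s}k$ for all
$j,k<p$, and some $a$ in the domain of $\phi_{e,s}$ lies in an $n$-free
component containing no witness. It then appoints and protects $a_p=a$.
\end{enumerate}

\subsection*{Verification:}
The construction obeys the following rule.
\begin{itemize}
\item[$(*)$] $R_n$ blanks only $n$-free components. When it links by $1$, both
components are $n$-free. When it links by a symbol, at least one is.
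\end{itemize}
This needs comment only for $R_n=N_e$, and we argue by induction on stages. A
witness starts in an $n$-free component. Until $R_n$ is initialized, this
component can be merged only with the component of another witness of $R_n$, or
with a component that is $n'$-free for some $n'>n$. So it remains $n$-free.

\begin{lemma}\label{lem:invariants}
The following hold at every stage.
\begin{enumerate}[(a)]
\item For each $x$, the elements $d(x,y)$ with $y$ in the component of $x$ are
the vertices of a subtree of the Cayley graph.
\item A number which is even, or is not blank, is equivalent only to itself. In
particular, equivalent numbers have the same colour.
\item Suppose that there is an $f$-edge from $x$ to $y$, where
$f=(e,e',i,m,Z)$. Then some $M_{f,x'}$ has linked a number $x'$ equivalent to
$x$ to a number $y'\in W_{e'}$ equivalent to $y$.
\item If moreover the component of this edge does not meet $Z$, then
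$\col(x)\notin F_i$ and $\col(y)=\theta_i(\col(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
All four hold at stage $0$. They survive the blanking of a component, since
$\theta_i(\blank)=\blank$.

Linking by $1$ forms the union of two subtrees with a common vertex. This is a
subtree, and each of its edges lies in one of the two. Both components have
just been blanked, and by $(*)$ neither contains $0$, so neither contains an
even number. Hence (a)--(d) are preserved.

Suppose that $M_{f,x}$ links $x$ to $y$. No $f$-edge left $x$ and none entered
$y$, so the two subtrees are placed on opposite sides of an edge labelled $f$.
Thus no new equivalences arise, and the only new edges go from the class of $x$
to the class of $y$. They satisfy (d) by the definition of the request.
\end{proof}

\begin{lemma}\label{lem:finite}
Every requirement acts only finitely often.
\end{lemma}

\begin{proof}
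By induction we may work after the last initialization of $R_n$. From then on
an $H$-, $M$- or $D$-requirement acts at most once. If $N_e$ appointed
infinitely many witnesses, then $j\mapsto\phi_e(a_j)$ would reduce $T$ to $B$,
contrary to non-universality. So its list is eventually constant, and it acts
only finitely often through (i) as well.
\end{proof}

Fix $s_n\geq n$ after which no requirement of higher priority than $R_n$ acts.
After $s_n$, a component is $n$-free if and only if it misses a fixed finite
set $Z_n$, and $R_n$ acts whenever it requires attention.

Components only grow, and each number changes colour at most once. From now on,
unless a stage is mentioned, components and colours are the final ones. Call a
set \emph{large} if it meets infinitely many components, and define
\[
\hue(W)=\{v\in V:\text{the set of elements of $W$ of colour $v$ is large}\}.
\]

\begin{lemma}\label{lem:large}
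A nonempty c.e.\ set $W$ is large if and only if $X\res W$ is non-computable.
The ceers $X$ and $B$ are orthogonal, and \textup{(4)} holds.
\end{lemma}

\begin{proof}
Suppose that $W$ is not large. Pick one element $z_j$ from each component that
meets $W$. Given $x\in W$, wait until $x$ is in the same component as some
$z_j$. The pair $(j,d(z_j,x))$ is a complete invariant for the class of $x$, so
$X\res W$ is computable.

Suppose that $W$ is large and that $\phi_e$ is a partial reduction from $X$ to
$B$ with domain $W$. Let $R_n=N_e$ have the final witnesses
$a_0,\dots,a_{p-1}$. By $(*)$, the components of two witnesses are merged only
by $R_n$ itself, through (i). Hence $a_j\rel{X}a_k\iff j\rel{T}k$. So the
agreement asked for in (ii) holds at all late stages. Some component meets $W$
and contains neither a witness nor an element of $Z_n$. Then $R_n$ appoints a
further witness, a contradiction.

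Thus $X\res W\nleq B$ for large $W$. As $\Id\leq B$, such an $X\res W$ is
non-computable. Orthogonality follows from Fact~\ref{fact:basic}(1).

For (4), let $W^+$ be the union of $W$ with the set of even numbers. The even
numbers lie in one component, so $\hue(W^+)=\hue(W)$. They form a computable
set of singleton classes, so $X\res W^+\equiv(X\res W)\oplus\Id$.
\end{proof}

\begin{lemma}\label{lem:hue}
Each set $\hue(W_e)$ is $\Pi^0_2$, and \textup{(1)} holds.
\end{lemma}

\begin{proof}
We claim that $v\in\hue(W_e)$ if and only if the following $\Pi^0_2$ condition
holds: for every $k$ there are $s>k$ and $x\in W_{e,s}$ such that, at stage
$s$, $x$ has colour $v$ and its component contains no number $\leq k$.

The condition is clearly necessary. If it holds, then each $R_n=H_{e,v,j}$
eventually protects a number $x_j$ permanently, as we see by taking $k$ larger
than $s_n$ and than all elements of $Z_n$. By $(*)$, $x_j$ is never blanked.
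Consider two of these requirements. When the one of lower priority makes its
final choice, the two numbers are in different components, and by $(*)$ these
components are never merged. So the set of all $x_j$ is large, which proves the
claim.

The condition holds for $W_0=\omega$ and every $v$, so $\hue(\omega)=V$. For
finite $F\subseteq V$, let $W$ be the set of numbers whose initial colour is
not in $F$. A final colour is either the initial one or blank, so
$\hue(W)=V\smallsetminus F$. Finally, if $\hue(W)\ne\emptyset$ then $W$ is
large, and Lemma~\ref{lem:large} applies.
\end{proof}

\begin{lemma}\label{lem:exist}
Property \textup{(2)} holds.
\end{lemma}

\begin{proof}
Let $W_{e'}$ be large, and let the $i$th move witness that
$\hue(W_e)\rightsquigarrow\hue(W_{e'})$. Choose $m$ with
$\lim_s\ell(i,m,s)=\infty$. Since $F_i$ is finite and disjoint from
$\hue(W_e)$, only finitely many components contain an element of $W_e$ with
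colour in $F_i$. Let $Z$ be a finite set meeting all of them, and let
$f=(e,e',i,m,Z)$.

We claim that an $f$-edge leaves every $x\in W_e$. Suppose this fails for $x$,
and let $R_n=M_{f,x}$. By the choice of $Z$, from some stage on $x$ has a
constant request $u$, and $u\in\hue(W_{e'})\cup\{\blank\}$. Choose $s^*>s_n$ so
late that the request has settled, $x\in W_{e,s^*}$, and $\ell(i,m,s^*)>x$.
After $s^*$ no number is ever suitable for $R_n$.

There is a component $C$ with the following properties: it misses
$Z_n\cup\{x\}$; each of its members is still a component by itself at stage
$s^*$; and it contains some $y\in W_{e'}$, with $\col(y)=u$ if $u\neq\blank$.
Indeed, infinitely many components have the last property, and all but finitely
many have the first two. Since $y$ is never suitable, some $f$-edge enters $y$.
By Lemma~\ref{lem:invariants}(c), at some stage a requirement $M_{f,x'}$ linked
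$x'$ to a number $y'$ which is eventually equivalent to $y$. This happened
inside $C$, and hence after $s^*$.

Just before that action, $y'$ had been enumerated into $W_{e'}$, no $f$-edge
entered it, and its current component was contained in $C$. If $u\neq\blank$,
then $y'=y$ by Lemma~\ref{lem:invariants}(b), so $y'$ had colour $u$. Thus $y'$
was suitable for $R_n$. This contradiction proves the claim.

By Lemma~\ref{lem:invariants}(c), given $x\in W_e$ we can therefore search for
some $\phi(x)\in W_{e'}$ with $d(x,\phi(x))=f$. Two numbers $x,x'\in W_e$ are
in the same component if and only if $\phi(x),\phi(x')$ are, and in that case
\[
d(\phi(x),\phi(x'))=f^{-1}d(x,x')f.
\]
So $\phi$ is a partial reduction, and $X\res W_e\leq X\res W_{e'}$.
\end{proof}

\begin{lemma}\label{lem:word}
Let $\phi$ be a partial reduction from $X$ to $X$ with large domain $W$. There
is $g\in\mathbb{F}$ such that, for every $a\in W$ outside finitely many
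components, $\phi(a)$ is in the component of $a$ and $d(a,\phi(a))=g$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_e$ and $R_n=D_e$. Suppose that $R_n$ acts after its last
initialization. The two numbers which it protects are inequivalent. If they are
in the same component, they remain inequivalent. If they are not, then by $(*)$
their components are never merged. In either case exactly one of $a\rel{X}b$
and $\phi(a)\rel{X}\phi(b)$ holds, which is impossible. So after $s_n$ the
requirement protects nothing and never requires attention.

Call $a\in W$ \emph{good} if its component $C(a)$ misses $Z_n$. Let $a,b$ be
good, with $C(a)\neq C(b)$. At all late stages both (i) and (ii) fail for
$a,b$. That is, $\phi(a)$ and $\phi(b)$ are inequivalent, but linking $a$ to
$b$ by $1$ would make them equivalent. Such a link creates equivalences only
between the two components involved, so $\phi(a)\in C(a)\cup C(b)$.

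Applying this to $a$ and to a good number from a third component, we get
$\phi(a)\in C(a)$. Likewise $\phi(b)\in C(b)$. At late stages, linking $a$ to
$b$ by $1$ would then give
\[
d(\phi(a),\phi(b))=d(a,\phi(a))^{-1}\,d(b,\phi(b)),
\]
and so $d(a,\phi(a))=d(b,\phi(b))$. This holds for any two good numbers in
different components, and hence for any two good numbers.
\end{proof}

\begin{lemma}\label{lem:monotone}
Property \textup{(3)} holds.
\end{lemma}

\begin{proof}
We may assume that $W$ is large, since otherwise $t(\hue(W))=\bot$. Let $\phi$
be a partial reduction with domain $W$ and values in $W'$. Write the element
$g$ of Lemma~\ref{lem:word} as a reduced word $g_1\cdots g_k$.

By Lemma~\ref{lem:invariants}(a), every generator occurring in $g$ labels edges
in infinitely many components. So it is not $c$, and it is a symbol
$f=(e,e',i,m,Z)$ for which infinitely many requirements $M_{f,x}$ act. Thus
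$\ell(i,m,s)$ is unbounded, and the move $(F_i,\theta_i)$ is sound.

Discard the finitely many components excluded by Lemma~\ref{lem:word}, and
those meeting the set $Z$ of some symbol in $g$. For $a\in W$ in a remaining
component and $j\leq k$, let $u_j(a)$ be the colour of the class at position
$g_1\cdots g_j$ from $a$. Put
\[
S_j=\{v\in V:\text{the set of all $a$ with $u_j(a)=v$ is large}\}.
\]
Then $S_0=\hue(W)$ and $S_k\subseteq\hue(W')$. So it suffices to show that
$t(S_{j-1})\leq t(S_j)$ for $1\leq j\leq k$. Let $g_j$ be $f$ or $f^{-1}$, and
let $(F,\theta)$ be the move of $f$. We apply Lemma~\ref{lem:invariants}(d).

If $g_j=f$, then $u_{j-1}(a)\notin F$ and $u_j(a)=\theta(u_{j-1}(a))$ for all
$a$. In particular $S_{j-1}\subseteq V\smallsetminus F$. If the move is
erasing, this gives $t(S_{j-1})=\bot$. If it is exact, then $\theta$ is
finite-to-one, so $S_j=\theta[S_{j-1}]\cap V$ by the pigeonhole principle, and
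$t(S_j)=t(S_{j-1})$.

If $g_j=f^{-1}$, then $u_j(a)\notin F$ and $u_{j-1}(a)=\theta(u_j(a))$ for all
$a$. If the move is erasing then $S_{j-1}=\emptyset$. If it is exact then, as
before, $S_{j-1}=\theta[S_j]\cap V$ and $t(S_{j-1})=t(S_j)$.
\end{proof}

This establishes all the properties of $X$.
\end{proof}

\section{The intervals are the bounded $\Sigma^0_3$ partial orders}
\label{sct:intervals}

We now build a palette from a partial order. Its colours are descending paths,
and the value of a set of colours is read off from the paths that it omits.

Let $\sqsubseteq$ be a preorder on a set $N\subseteq\omega$, with a greatest
element $r$, and write $[p]$ for the class of $p$ in the quotient poset. A
\emph{witnessing relation} is a $\emptyset''$-computable relation $E(p,q,n)$
such that
\begin{itemize}
\item $E(p,q,n)$ implies that $p,q\in N$ and $q\sqsubseteq p$;
\item if $p,q\in N$ are distinct and $q\sqsubseteq p$, then $E(p,q,n)$ for some
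$n$.
\end{itemize}
Let $Q$ be the quotient poset with a new least element $\bot$.

Let $V$ be the set of nonempty finite sequences of pairs of natural numbers,
and let $\rho$ be the sequence whose only term is $(r,0)$. For
$\sigma=((p_0,n_0),\dots,(p_k,n_k))$ put $\last(\sigma)=p_k$. Call $\sigma$
\emph{true} if it extends $\rho$ and $E(p_{j-1},p_j,n_j)$ holds for $1\leq
j\leq k$. A \emph{chain} is a subset of $V$ which is linearly ordered by
extension. For $S\subseteq V$ let $O(S)=(V\smallsetminus S)\cup\{\rho\}$.
Define
\[
t(S)=[\last(\sigma)]
\]
if $O(S)$ is a finite chain whose longest member $\sigma$ is true, and
$t(S)=\bot$ otherwise.

There are two families of moves.
\begin{itemize}
\item Let $F\cup\{\rho\}$ be a finite chain with longest member $\sigma$, and
let $\last(\tau)=\last(\sigma)$. Define $\theta$ on $V\smallsetminus F$ as
follows. Initial segments of $\sigma$ go to $\blank$. A proper extension
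$\sigma\concat\pi$ goes to $\tau\concat\pi$. The sequences incomparable with
$\sigma$ are mapped bijectively, in order of their codes, onto those
incomparable with $\tau$. This move is sound if $\sigma$ and $\tau$ are true.
\item For each finite $F$ there is the move with constant value $\blank$. It is
sound if $t(V\smallsetminus F)=\bot$.
\end{itemize}

\begin{lemma}\label{lem:tree}
This is a palette over $Q$. We have $t(V)=[r]$, and every element of $Q$ is the
value of $t$ on a cofinite set. If $\bot<t(S)\leq t(S')$ then
$S\rightsquigarrow S'$.
\end{lemma}

\begin{proof}
A nonempty initial segment $\sigma'$ of a true sequence $\sigma$ is true, and
$\last(\sigma)\sqsubseteq\last(\sigma')$. So $t$ preserves order. Clearly
$t(\emptyset)=\bot$ and $t(V)=[r]$. Soundness is decidable from $\emptyset''$,
and the sound moves of the second family are erasing.

Consider a sound move of the first family. It is finite-to-one. Let $S\subseteq
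V\smallsetminus F$, so that $\sigma\in O(S)$, and let $G$ consist of the
members of $O(S)$ which are not initial segments of $\sigma$. Then
$O(\theta[S]\cap V)$ consists of $\theta[G]$ and the initial segments of
$\tau$. Now $O(S)$ is a finite chain if and only if $G$ is a finite chain of
extensions of $\sigma$. This is equivalent to $\theta[G]$ being a finite chain
of extensions of $\tau$, that is, to $O(\theta[S]\cap V)$ being a finite chain.
In that case the two longest members are $\sigma\concat\pi$ and
$\tau\concat\pi$ for the same, possibly empty, $\pi$. One is true if and only
if the other is, and they have the same value of $\last$. So the move is exact.

Every $p\in N$ equals $\last(\sigma)$ for a true $\sigma$ of length at most
$2$, and then $t(V\smallsetminus\{\sigma\})=[p]$. Omitting two incomparable
sequences gives the value $\bot$.

Finally let $\bot<t(S)\leq t(S')$, and let $\sigma,\sigma'$ be the longest
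members of $O(S),O(S')$. Then $\last(\sigma)\sqsubseteq\last(\sigma')$. So
there is a true $\tau$, equal to $\sigma'$ or extending it by one term, with
$\last(\tau)=\last(\sigma)$. The move given by $F=V\smallsetminus S$ and $\tau$
is sound. None of its values is an initial segment of $\tau$, so they all lie
in $S'\cup\{\blank\}$.
\end{proof}

\begin{theorem}\label{thm:intervals}
For a bounded poset $P$ the following are equivalent.
\begin{enumerate}[(a)]
\item $P$ has a $\Sigma^0_3$ presentation.
\item $P$ is isomorphic to an interval of $\Ceers$.
\item $P$ is isomorphic to an interval of $\Ceers_{/\I}$.
\end{enumerate}
Moreover, the intervals can be found above any given non-universal ceer $B$.
\end{theorem}

\begin{proof}
The relations $\leq$ and $\leq_{\I}$ are $\Sigma^0_3$ on indices of ceers. So
the indices of the members of an interval form a nonempty $\Sigma^0_3$ set,
which is the range of a $\emptyset''$-computable function. Pulling the ordering
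back along this function gives a $\Sigma^0_3$ presentation. Thus (b) and (c)
each imply (a).

Let $\sqsubseteq$ be a $\Sigma^0_3$ presentation of $P$. Write $q\sqsubseteq p$
as $(\exists n)E(p,q,n)$ with $E$ a $\Pi^0_2$ relation. Let $X$ be given by
Theorem~\ref{thm:main} for $B$ and the palette of Lemma~\ref{lem:tree}, with
$N=\omega$. Call $t(\hue(W))$ the \emph{type} of $W$, and call $W$
\emph{regular} if its type is not $\bot$.

By Theorem~\ref{thm:main}(1)--(3) and Lemma~\ref{lem:tree}, every element of
$P$ is the type of a regular set, $\omega$ has the greatest type, and for
regular $W,W'$,
\[
X\res W\leq X\res W'\iff t(\hue(W))\leq t(\hue(W')).
\]
By (4) it follows that $X\res W\equiv(X\res W)\oplus\Id$ for regular $W$. Let
$A$ be the restriction of $X$ to a regular set whose type is the least element
of $P$. We claim that sending the type of $W$ to $B\oplus(X\res W)$ is an
isomorphism of $P$ onto the interval $[B\oplus A,\,B\oplus X]$.

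The map is well defined and preserves order. Suppose that $X\res W\leq
B\oplus(X\res W')$ with $W,W'$ regular. Since $X$ is orthogonal to $B$,
Fact~\ref{fact:basic}(2) gives $X\res W\leq\Id\oplus(X\res W')\equiv X\res W'$.
So the map is an embedding.

Now let $B\oplus A\leq Y\leq B\oplus X$. Since $A\nleq B$,
Fact~\ref{fact:basic} gives $Y\equiv B_1\oplus(X\res W)$ for some $W$, where
$B_1\leq B$ may be missing. By orthogonality, $A\leq Y$ implies that
$A\leq\Id\oplus(X\res W)\equiv X\res W^+$. So $W$ is regular by (3) and (4).
Similarly, $B\leq Y$ implies that $B\leq B_1\oplus\Id$. Therefore
\[
B\oplus(X\res W)\leq B_1\oplus\Id\oplus(X\res W)\equiv Y\leq B\oplus(X\res W).
\]
This proves the claim, and with it (b).

Every $Y$ in this interval satisfies $Y\equiv Y\oplus\Id$, so $\leq_{\I}$
agrees with $\leq$ on it. If $B\oplus A\leq_{\I}Y\leq_{\I}B\oplus X$, then
$Y\oplus\Id_k$ lies in the interval for some $k$. So the same ceers give an
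interval of $\Ceers_{/\I}$, which proves (c).
\end{proof}

For example, the c.e.\ truth-table degrees, the c.e.\ weak truth-table degrees,
and $\Ceers$ itself are each isomorphic to an interval above any given
non-universal ceer. The lower endpoint need not depend on the poset.

\begin{corollary}\label{cor:base}
Above every non-universal ceer there is a ceer $A$ such that the intervals
$[A,Y]$ of $\Ceers$ are, up to isomorphism, exactly the bounded posets with a
$\Sigma^0_3$ presentation.
\end{corollary}

\begin{proof}
Let $P_e$ be presented by the least preorder which contains the $e$th
$\Sigma^0_3$ binary relation and makes $0$ least and $1$ greatest. Every
bounded poset with a $\Sigma^0_3$ presentation is isomorphic to some $P_e$.
Take the disjoint union of all the $P_e$, identify their least elements, and
add a greatest element. The result has a $\Sigma^0_3$ presentation, and each
$P_e$ is a principal ideal of it. Apply Theorem~\ref{thm:intervals}.
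\end{proof}

\section{Initial segments}\label{sct:segments}

In the last section we could ignore the restrictions of $X$ that have type
$\bot$. To obtain an initial segment we must make all the non-computable ones
equivalent. An erasing move does this whenever the type $\bot$ is caused by
finitely many omitted colours. We arrange that it always is, by writing initial
segments of $\emptyset''$ into the colours and using that hues are $\Pi^0_2$.

\begin{definition}
A poset $P$ is \emph{admissible} if it is bounded and at least one of the
following holds.
\begin{enumerate}[(a)]
\item $P$ is finite, or is isomorphic to a $\Sigma^0_3$ partial ordering of
$\omega$ (that is, it has an antisymmetric $\Sigma^0_3$ presentation).
\item $P$ is a lower semilattice, with a $\Sigma^0_3$ presentation in which the
meet is induced by a computable function.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:segments}
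Let $P$ be admissible and let $B$ be a non-universal ceer. There is a ceer $X$,
orthogonal to $B$, such that the degrees below $X$ are ordered as
\[
\omega+1+P,
\]
where $\omega+1$ consists of the computable degrees. Every infinite $Y\leq X$
satisfies $Y\equiv Y\oplus\Id$.
\end{theorem}

\begin{proof}
Let $\bot$ be the least element of $P$. It suffices to find a palette over $P$
with these two properties:
\begin{enumerate}[(I)]
\item every element of $P$ is the value of $t$ on a cofinite set;
\item if $S,S'\subseteq V$ are $\Pi^0_2$ and $t(S)\leq t(S')$, then
$S\rightsquigarrow S'$.
\end{enumerate}
Indeed, let $X$ then be given by Theorem~\ref{thm:main}. By (1)--(3), the map
$X\res W\mapsto t(\hue(W))$ is an isomorphism from the non-computable degrees
below $X$ onto $P$. By (4), each of these degrees satisfies $Y\equiv
Y\oplus\Id$, and so lies above all the computable degrees.

In both cases below we use the following remark. An infinite $\Sigma^0_2$ set
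cannot consist of codes for initial segments of $\emptyset''$ of unbounded
length, since $\emptyset'$ would then compute $\emptyset''$.

\subsubsection*{Case (a)}
We may assume that $P$ has at least two elements, as otherwise (b) holds. Let
the domain of $P$ be $\omega$ or a finite subset of $\omega$, and let
$N=P\smallsetminus\{\bot\}$. Write $q\sqsubseteq p$ as $(\exists m)E_0(p,q,m)$
with $E_0$ a $\Pi^0_2$ relation. Let $E(p,q,n)$ hold if $p,q\in N$ are distinct
and
\[
n=\langle m,\ \emptyset''\res q\rangle\quad\text{for some $m$ with }E_0(p,q,m).
\]
This is a witnessing relation. Lemma~\ref{lem:tree} gives a palette over $P$
which satisfies (I), and which satisfies (II) when $t(S)\neq\bot$.

Suppose that $S$ is $\Pi^0_2$ and $t(S)=\bot$. We claim that
$t(V\smallsetminus F)=\bot$ for some finite $F$ disjoint from $S$. If not, then
$O(S)$ is an infinite chain of true sequences, and it is $\Sigma^0_2$. The
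numbers $p_0,p_1,\dots$ along this chain are strictly decreasing in $P$, hence
distinct, hence unbounded. So the chain lists arbitrarily long initial segments
of $\emptyset''$, contrary to the remark. The erasing move for $F$ now shows
that $S\rightsquigarrow S'$ for every $S'$.

\subsubsection*{Case (b)}
Let $V$ be the set of pairs $(p,\zeta)$, where $p\in\omega$ and $\zeta$ is a
binary string of length $p$. Call $(p,\zeta)$ \emph{true} if
$\zeta=\emptyset''\res p$. Give a true colour $(p,\zeta)$ the \emph{value}
$[p]\in P$, and give every other colour the value $\bot$. If $S$ is cofinite,
let $t(S)$ be the meet of the values of the colours outside $S$, the empty meet
being the greatest element. Otherwise let $t(S)=\bot$. This map preserves
order, and (I) holds.

For finite sets $F\subseteq G$, take the move on $V\smallsetminus F$ which
sends $G\smallsetminus F$ to $\blank$ and fixes all other colours. Declare it
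sound if $t(V\smallsetminus F)=t(V\smallsetminus G)$. It is then exact, since
for $S\subseteq V\smallsetminus F$ we have
\[
t(S\smallsetminus G)=t(S)\wedge t(V\smallsetminus G)
=t(S)\wedge t(V\smallsetminus F)=t(S).
\]
For each finite $F$ take also the move with constant value $\blank$, and
declare it sound if $t(V\smallsetminus F)=\bot$. Both soundness conditions are
$\Sigma^0_3$, so this is a palette.

To verify (II), suppose first that $t(S)=\bot$. Either $S$ is cofinite, or, by
the remark, $S$ omits a colour which is not true. In both cases an erasing move
gives $S\rightsquigarrow S'$. If instead $\bot<t(S)\leq t(S')$, let $F$ and
$F'$ be the finite complements of $S$ and $S'$. The move for $F\subseteq F\cup
F'$ is sound, and its values lie in $S'\cup\{\blank\}$.
\end{proof}

\begin{corollary}\label{cor:locallyfinite}
Let $P$ be a countable poset with a least element. Suppose that $P$ is
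computable, or that every element of $P$ has only finitely many predecessors.
Then $P$ is isomorphic to an initial segment of the degrees of non-computable
ceers.
\end{corollary}

\begin{proof}
A computable $P$ becomes admissible when a greatest element is added.

For the second case, build a computable poset $U$ as follows. Start with a
least element. At each step add a new element whose strict predecessors form a
nonempty initial segment of the finite poset built so far, and arrange that
each such initial segment is used infinitely often. List $P$ so that every
element comes after its predecessors. Send the least element of $P$ to that of
$U$. Send each later $p$ to an unused element of $U$ whose strict predecessors
are the images of those of $p$. This maps $P$ isomorphically onto an initial
segment of $U$, and the first case applies to $U$.
\end{proof}

For linear orders Theorem~\ref{thm:segments} is optimal.

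\begin{corollary}
Let $L$ be a bounded linear order. Then $\omega+1+L$ is isomorphic to an
initial segment of $\Ceers$ if and only if $L$ has a $\Sigma^0_3$ presentation.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:intervals}. Conversely, given a
$\Sigma^0_3$ presentation of $L$, let each nonempty finite set of numbers name
the minimum of the elements named by its members. This is again a $\Sigma^0_3$
presentation, and in it the meet is given by union. So $L$ is admissible.
\end{proof}

Orthogonality lets us move these segments above other degrees, and combine
them. We write $1+P$ for $P$ with a new least element.

\begin{corollary}\label{cor:cones}
If $B$ is non-universal and $P$ is admissible, then $1+P$ is isomorphic to an
interval of $\Ceers$ with least element $B\oplus\Id$.
\end{corollary}

\begin{proof}
Take $X$ as in Theorem~\ref{thm:segments}, and consider the map $Y\mapsto
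B\oplus Y$ on the interval $[\Id,X]\cong 1+P$. If $Y\leq B\oplus Y'$, then
$Y\leq\Id\oplus Y'\equiv Y'$ by Fact~\ref{fact:basic}(2). So the map is an
embedding.

Let $B\oplus\Id\leq C\leq B\oplus X$, and write $C\equiv B_1\oplus Y$ with
$B_1\leq B$ and $Y\leq X$. If $Y$ is finite or missing, then $C\equiv
B\oplus\Id$. Otherwise $B\leq B_1\oplus\Id$ by orthogonality, and $Y\equiv
Y\oplus\Id$, so that $C\equiv B\oplus Y$. Thus the map is onto
$[B\oplus\Id,\,B\oplus X]$.
\end{proof}

\begin{corollary}\label{cor:products}
Let $P_0,P_1,\dots$ be admissible. Order coordinatewise the sequences in
$\prod_j(1+P_j)$ which take the least value in all but finitely many
coordinates. The resulting poset is isomorphic to an initial segment of the
degrees of infinite ceers, with least element $\Id$.
\end{corollary}

\begin{proof}
Choose $X_j$ for $P_j$ by Theorem~\ref{thm:segments}, orthogonal to $\Id\oplus
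X_0\oplus\dots\oplus X_{j-1}$. This ceer is non-universal by
Fact~\ref{fact:basic}(3), because no $X_i$ bounds a dark ceer.

Consider the ceers $Y_0\oplus\dots\oplus Y_k$ with $\Id\leq Y_j\leq X_j$. Each
$Y_j$ absorbs $\Id$, so adding further summands $\Id$ does not change the
degree. By Fact~\ref{fact:basic}(2), every infinite ceer below
$X_0\oplus\dots\oplus X_k$ is equivalent to such a sum. If
$Y_0\oplus\dots\oplus Y_k\leq Y'_0\oplus\dots\oplus Y'_k$, then pairwise
orthogonality gives $Y_j\leq Y'_j\oplus\Id\equiv Y'_j$ for each $j$. So these
sums are ordered coordinatewise.
\end{proof}

Let $L$ be the lattice of finite nonempty initial segments of
$\omega^{<\omega}$, which is the distributive lattice considered in
\cite{initial}. It is the restricted product, in the above sense, of countably
many copies of $1+L$, and it has $\omega^{<\omega}$ as an initial segment.
Taking each $P_j$ to be $L$ with a greatest element added, we recover the
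embeddings of \cite{initial}.

Since all the infinite ceers in Theorem~\ref{thm:segments} absorb $\Id$, none
of them is self-full. For the same reason the theorem passes to the quotient.

\begin{observation}
If $P$ is admissible, then $2+P$ is isomorphic to an initial segment of
$\Ceers_{/\I}$.
\end{observation}

\begin{proof}
Take $X$ as in Theorem~\ref{thm:segments}. Since $X\equiv X\oplus\Id$, we have
$Y\leq_{\I}X$ if and only if $Y\leq X$. The finite ceers form the least
$\I$-degree, and on the infinite ceers below $X$ the relations $\leq_{\I}$ and
$\leq$ agree.
\end{proof}

Two questions about initial segments remain. We do not know whether
Theorem~\ref{thm:segments} holds for every bounded poset with a $\Sigma^0_3$
presentation. By Theorem~\ref{thm:intervals}, no larger class is possible. Nor
do we know whether every finite bounded poset is isomorphic to an interval
$[\Id,X]$. Theorem~\ref{thm:segments} gives this for all those which have
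exactly one atom.

\end{document}
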